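\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hR}{\widehat R}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\title{ENDOMORPHISM RINGS WITHOUT THE BLACK BOX:\\
A CORRECTION AND A SHORT PROOF OF A THEOREM OF G\"OBEL AND SHELAH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring and $S\ni1$ a countable multiplicatively closed set of non-zero-divisors with $\bigcap_{s\in S}sR=0$. The words torsion-free, reduced, pure and complete refer to $S$. All $R$-algebras are nonzero, torsion-free and reduced. Given such an algebra $A$, one looks for a module $G$ with
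\[ \End_RG=A\oplus\Fin G, \tag{REAL} \]
where $\Fin G$ is the ideal of endomorphisms of finite rank. G\"obel and Shelah consider cardinals with
\[ |A|\le\mu=\mu^{\aleph_0}<\lambda\le2^\mu. \tag{SIZE} \]
Their main theorem \cite[Theorem 4.7]{GS}, in the form given in their introduction, makes the following assertion.

\begin{quote}
(GS) Assume (SIZE). If $A$ is $\aleph_0$-cotorsion-free, then (REAL) holds for some $\aleph_0$-cotorsion-free $G$ of size $\lambda$. If $A$ is countably free, then it holds for some separable $G$ of size $\lambda$.
\end{quote}

\emph{This cannot be proved as printed, because both halves are consistently false.} We show that (GS) is true at a pair $(\mu,\lambda)$ exactly when $\lambda^{\aleph_0}=\lambda$. One short construction proves it there and also recovers a large part of it at the other pairs.

For $\lambda^{\aleph_0}=\lambda$ the existence of $G$ goes back to Corner, G\"obel \cite{CG} and Dugas, G\"obel \cite{DG}, who use Shelah's Black Box. Endomorphisms are predicted and then destroyed one at a time in a transfinite recursion. Later realization theorems, from G\"obel, Wallutis \cite{GW} to Asgharzadeh, Golshani, Shelah \cite{AGS}, also rest on prediction principles. Cotorsion-free algebras are realized at other cardinals in \cite[Theorem 4.1]{GS}, by combining the Black Box with Shelah's elevator. For the remaining algebras there is an obstruction, which sharpens \cite[Corollary 3.6]{GS} in the $p$-adic case.

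\medskip
\noindent{\bf Theorem \ref{no}.} {\it Let $R$ be a principal ideal domain and $S$ the set of powers of a prime $p$. If $A$ is not cotorsion-free and $|A|\le\mu=\mu^{\aleph_0}<\lambda<\lambda^{\aleph_0}$, then no reduced torsion-free module of size $\lambda$ satisfies {\rm(REAL)}.}
\medskip

Our construction uses no prediction principle, no recursion over endomorphisms and no rigid family of modules. We write down generators for $G$ in the completion $\hB$ of a free $A$-module. The pigeonhole principle on $\mu^+$ shows that $\mu$ prescribed subsets of $\hB/G$ are mapped into their own spans by every endomorphism. Since $\lambda\le2^\mu$, that many subsets suffice to make every endomorphism a scalar on $\lambda$ prescribed elements of $\hB/G$. The different cases come from different choices of these elements.

Several ingredients are borrowed. Generators of the form `branch element plus $b$' appear in \cite{CG}, and tree-like ladders on stationary sets are standard \cite{EM}. Branches made of pairs of indistinguishable points are an idea of Shelah \cite{Sh}. Forcing scalars by distinguished submodules follows Corner \cite{Co}, and \cite{GS} also codes $\lambda$ by subsets of $\mu$. The finiteness arguments adapt those of Chase and \L o\'s (see \cite{EM,Fu}), and the use of strong compactness in Section 3 is in the spirit of \cite{DGr}. Our main result is

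\medskip
\noindent{\bf Theorem \ref{main}.} {\it Assume {\rm(SIZE)}.
\begin{enumerate}
\item[(a)] Let $A$ be $\aleph_0$-cotorsion-free. If $\lambda^{\aleph_0}=\lambda$, or if $A$ is cotorsion-free, then {\rm(REAL)} holds for some $\aleph_0$-cotorsion-free $G$ of size $\lambda$.
\item[(b)] Let $A$ be countably free. If $\lambda^{\aleph_0}=\lambda$, or if $R$ is slender and no cardinal $\le\mu$ is weakly inaccessible, then {\rm(REAL)} holds for some separable $G$ of size $\lambda$.
\end{enumerate}}

In the setting of Theorem \ref{no}, the condition in (a) is necessary for each individual $A$ and $\lambda$. The second case of (b) gives separable abelian groups of size cofinal to $\omega$, as sought in \cite{GS}. Granted a supercompact cardinal, some restriction on $\mu$ is needed there even for $R=A=\Z$ (Corollary \ref{fail}). We do not claim that ours is the weakest possible. Nor do we treat the variant for uncountably generated free algebras in \cite[Section 4]{GS}, which depends on a technical condition not stated there.

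\section{Definitions, an example and a category lemma}

Fix $q_n\in S$ $(n<\omega)$ such that each $s\in S$ divides almost all $q_n$. A reduced torsion-free module $M$ is pure and dense in its completion $\widehat M$. Homomorphisms between such modules are continuous and extend uniquely to $\hR$-linear maps of the completions, denoted by the same letter. We write $\langle\ \rangle_*$ for the pure submodule generated.

\begin{definition}
A homomorphism into $M$ has \emph{finite rank} if its image lies in the pure closure of a finitely generated $\hR$-submodule of $\widehat M$. A reduced torsion-free $M$ is \emph{$\aleph_0$-cotorsion-free} if all homomorphisms from complete modules into $M$ have finite rank. It is \emph{cotorsion-free} if $\Hom_R(\hR,M)=0$; then all these homomorphisms vanish.

A module is \emph{separable} if it is a pure submodule of a power of $R$, and \emph{countably free} if it has a finite or countable basis. In statements about separable modules rank is taken over $R$: a module $N$ has finite rank if $S^{-1}N$ embeds in a finitely generated $S^{-1}R$-module. The ring $R$ is \emph{slender} if each homomorphism $R^\omega\to R$ kills almost all unit vectors, as is the case for $\Z$.
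\end{definition}

Rank over a general ring is left unspecified in \cite{GS}. Our conventions give finite $p$-adic rank in the setting of Theorem \ref{no}, and ordinary finite rank for separable modules over a domain.

\medskip
\noindent{\bf Example.} Let $R=A=J_p$ be the ring of $p$-adic integers and $S=\{p^n:n<\omega\}$. The two notions of rank agree. The algebra $A$ is countably free and $\aleph_0$-cotorsion-free, but not cotorsion-free.
\medskip

Give $P=R^\omega$ the product of the discrete topologies, which is completely metrizable.

\begin{lemma}\label{baire}
Suppose $w:P\to\omega$ satisfies $w(r+cr')\le w(r)+w(r')$ for $r,r'\in P$ and $c\in R$, and all sets $\{r:w(r)\le m\}$ are closed. Then $w$ is bounded. In particular, if $P$ is the union of an increasing sequence of closed submodules, it equals one of them.
\end{lemma}

\begin{proof}
By Baire's theorem $w$ is bounded on a coset of some submodule $\{r:r_0=\dots=r_{n-1}=0\}$, hence on that submodule. Together with $n$ unit vectors this submodule generates $P$, so $w$ is bounded. For the last assertion let $w(r)$ be the index of the first submodule containing $r$.
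\end{proof}

\section{Torsion-free modules -- where realization fails}

\begin{theorem}\label{no}
Let $R$ be a principal ideal domain and $S$ the set of powers of a prime $p$. If $A$ is not cotorsion-free and $|A|\le\mu=\mu^{\aleph_0}<\lambda<\lambda^{\aleph_0}$, then no reduced torsion-free module of size $\lambda$ satisfies {\rm(REAL)}.
\end{theorem}

\begin{proof}
Suppose $G$ does. Lift a basis of $G/pG$ to elements $e_t\in G$ $(t\in T)$. Then $\widehat G$ is the completion of $\bigoplus_t\hR e_t$, so each $x\in G$ has coordinates $x(t)\in\hR$ and countable support. As $|R|\le|A|$, we have $\lambda\le|T|^{\aleph_0}\cdot\mu$, and therefore $|T|^{\aleph_0}\ge\lambda^{\aleph_0}>\lambda$.

The branches of the tree $T^{<\omega}$ yield $|T|^{\aleph_0}$ countably infinite subsets of $T$ with pairwise finite intersections. A countable set has infinite intersection with at most $2^{\aleph_0}$ of them. So more than $\lambda$ of these sets $W=\{t_0,t_1,\dots\}$ have finite intersection with the support of every $x\in G$.

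Take $0\ne h:\hR\to A$ and put $a=h(1)$. By continuity $a\ne0$, and $\pi ax=h(\pi)x\in G$ for $\pi\in\hR$ and $x\in G$. Since $a\notin\Fin G$, there are $\hR$-independent elements $y_n\in aG$ $(n<\omega)$. For each $W$ as above,
\[ \sigma_W(x)=\sum_nx(t_n)y_n \]
is a finite sum and defines an endomorphism of $G$. If $W'\ne W$, then $\sigma_W-\sigma_{W'}$ maps $e_{t_n}$ to $y_n$ for almost all $n$, so it has infinite rank. Thus $|\End_RG/\Fin G|>\lambda>|A|$, a contradiction.
\end{proof}

\begin{proposition}\label{compact}
If $\mu$ is strongly compact, then every subgroup $G$ of a power of $\Z$ with $|G|=\mu^{+\omega}$ has a free summand of rank $\aleph_0$.
\end{proposition}

\begin{proof}
Write $G$ as an increasing union of sets $G_n$ of size $\mu^{+n}$, and fix $n$. For $Z\in[G_n]^{<\mu}$ let $Z'$ be the common kernel of all $f:G\to\Z$ that kill $Z$. An element $x\in Z'$ is determined by the well-defined function $f\rest Z\mapsto f(x)$, where $f$ ranges over $\Hom(G,\Z)$. As $\mu$ is inaccessible, $|Z'|<\mu$. There are only $\mu^{+n}$ sets $Z$, so some $x\in G$ lies in no $Z'$.

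Choose $f_Z:G\to\Z$ killing $Z$ but not $x$. Take the pointwise limit of the $f_Z$ along a fine countably complete ultrafilter on $[G_n]^{<\mu}$. It is a nonzero homomorphism $f_n:G\to\Z$ killing $G_n$. Now $(f_n)_n$ maps $G$ onto a subgroup of $\Z^{(\omega)}$ of infinite rank. This subgroup is free, so the map splits.
\end{proof}

\begin{corollary}\label{fail}
Let $\mu=\mu^{\aleph_0}<\lambda\le2^\mu$ be infinite cardinals. If $\lambda<\lambda^{\aleph_0}$, both halves of {\rm(GS)} fail for $R=A=J_p$. If $\mu$ is strongly compact and $\lambda=\mu^{+\omega}$, the separable half fails for $R=A=\Z$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{no}. For the second, Proposition \ref{compact} gives an endomorphism of rank $\aleph_0$, and $\Z\oplus\Fin G$ contains none.
\end{proof}

\begin{remark}
The first situation occurs with $\mu=\aleph_1$ and $\lambda=\aleph_\omega$ if $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}>\aleph_\omega$, which is consistent with ZFC \cite{Je}. The second is consistent relative to a supercompact cardinal \cite{La}. A gap in \cite{GS} lies in the last step of the proof of Theorem 4.7. There Proposition 4.6, stated for sequences of uncountable regular length, is applied to a sequence of length $\omega$.
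\end{remark}

\section{Realization of algebras}

Assume (SIZE). In part (A) we construct $G$ from an arbitrary set $V$ of at most $\lambda$ test elements. In part (B) we choose $V$.

\medskip
\noindent{\bf (A)} Let $\kappa=\mu^+$, so that $\kappa^{\aleph_0}=\kappa\le\lambda$. Let $I$ be the ordinal product $\lambda\cdot\omega_1$ and put
\[ B=\bigoplus_{t\in I\times\kappa}Ae_t. \]
An element $y\in\hB$ has coordinates $y(t)\in\hA$, a countable support $[y]$, and restrictions $y\rest M$ to sets $M\subseteq I\times\kappa$. We call $\{i\}\times\kappa$ \emph{column $i$}. Let $\hB_{<i}$ consist of the elements supported in the columns before $i$.

Countable subsets of $I$ are bounded, and final segments of $I$ have size $\lambda$. Hence any family of at most $\lambda$ elements of $\hB$ can be padded with zeros and indexed by $I$ so that its $i$th term lies in $\hB_{<i}$.

Choose pairwise disjoint sets $W_\tau\subseteq\kappa\setminus\{0\}$ of size $\kappa$, one for each $\tau\in\kappa^{<\omega}$ of even length. The \emph{level} $L_n$ is the union of the $W_\tau$ with $\tau$ of length $2n$. A \emph{ladder} is a strictly increasing $\eta:\omega\to\kappa$ with $\eta(2n),\eta(2n+1)\in W_{\eta\rest2n}$ for all $n$. A point of $\eta$ on level $n$ determines $\eta\rest2n$, so distinct ladders share only finitely many points. Put
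\[ x_{i\eta}=\sum_nq_n\bigl(e_{i,\eta(2n)}-e_{i,\eta(2n+1)}\bigr). \]
We say that $e_{i\alpha}$, and each $x_{i\eta}+z$ with $z\in\hB_{<i}$, \emph{belongs to column $i$}.

\begin{lemma}\label{tri}
Let $F$ be a finite set of such elements in which no pair $(i,\eta)$ is used twice. There are $q\in S$ and $A$-linear maps $\theta_g:\hB\to\hA$ $(g\in F)$ with $\theta_g(g)=q$ and $\theta_g(g')=0$ for $g'\in F\setminus\{g\}$. They depend only on the columns to which members of $F$ belong. In particular $F$ is independent over $A$.
\end{lemma}

\begin{proof}
For $g=e_t$ put $t_g=t$. For $g=x_{i\eta}+z$ put $t_g=(i,\eta(2n))$, with $n$ so large that the other members of $F$ belonging to column $i$ vanish there. Order $F$ with the basis elements first and the others by column. The matrix $(g(t_{g'}))$ is then triangular with diagonal entries in $S$. Invert it over $S^{-1}\hA$ and clear denominators.
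\end{proof}

\noindent{\bf The module $G$.} Let $V\subseteq\hB$ with $|V|\le\lambda$. List $V\cup\{0\}$ as $(v_i)_{i\in I}$ with $v_i\in\hB_{<i}$. Fix a ladder $\rho$ and put
\[ c_i=x_{i\rho},\qquad c_i'=x_{i\rho}+v_i. \]
Note that $c_0=c_0'$. Since $I$ embeds in $\{0,1\}^\mu$, there is a family $\mathcal H$ of at most $\mu$ subsets of $I$ such that each singleton is an intersection of members of $\mathcal H$. Let $U_\xi$ $(\xi<\mu)$ list the sets
\[ \{c_i:i\in H\},\quad\{c_i':i\in H\}\quad(H\in\mathcal H),\qquad
\{c_i-c_0:i\in I\},\quad\{c_i'-c_0':i\in I\}. \]
List all pairs $(\xi,b)$ with $b\in U_\xi\cup\{0\}$ as $(\xi_i,b_i)_{i\in I}$, with $b_i\in\hB_{<i}$. Take disjoint stationary sets $E_\xi\subseteq\kappa$ $(\xi<\mu)$ of ordinals of cofinality $\omega$ above $\sup\rho$. The \emph{generators} are the $e_t$ and the elements
\[ g_{i\eta}=x_{i\eta}+b_i\qquad(i\in I,\ \eta\text{ any ladder with }\sup\eta\in E_{\xi_i}). \]
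Define
\[ G=\langle Ag:g\text{ a generator}\rangle_*\subseteq\hB. \]
Then $|G|=\lambda$ and $\widehat G=\hB$. By Lemma \ref{tri} the generators form a basis of $S^{-1}G$ over $S^{-1}A$. A generator \emph{occurs} in $y\in G$ if its coefficient is nonzero.

Call $J\subseteq I$ \emph{closed} if $[b_j]\subseteq J\times\kappa$ for all $j\in J$. Initial segments are closed. For closed $J$ and $y\in G$ we have:
\[ \text{if }[y]\subseteq J\times\kappa,\text{ all generators occurring in $y$ belong to columns in }J. \tag{$*$} \]
Otherwise take the last column $j\notin J$ to which an occurring generator belongs. The occurring generators of other columns vanish on column $j$. So $y$ is nonzero on column $j$ by Lemma \ref{tri}, a contradiction.

The next lemma takes the place of the Black Box.

\begin{lemma}\label{inv}
If $\varphi\in\End_RG$ and $\xi<\mu$, then $\varphi U_\xi\subseteq\langle G,AU_\xi\rangle_*$.
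\end{lemma}

\begin{proof}
Let $b\in U_\xi$, say $(\xi,b)=(\xi_i,b_i)$. For $\gamma<\kappa$ let $J_\gamma$ be the least closed set containing the columns met by $[\varphi b]$ and by the $[\varphi e_{i\alpha}]$ with $\alpha<\gamma$. The sets $M_\gamma=J_\gamma\times\gamma$ have size at most $\mu$ and form a continuous chain. So there is a club $C\subseteq\kappa$ such that, for $\gamma\in C$, the set $M_\gamma$ contains
\[ [\varphi b],\qquad[\varphi e_{i\alpha}]\quad(\alpha<\gamma),\qquad[b_j]\quad(j\in J_\gamma). \]

At most $\mu^{\aleph_0}=\mu$ elements of $\hB$ are supported in $M_\gamma$. For all $\gamma$ and $\tau$ the pigeonhole principle therefore gives $\alpha<\beta$ in $W_\tau$, both above $\gamma$, with
\[ \varphi(e_{i\alpha}-e_{i\beta})\rest M_\gamma=0. \]
Take a limit point $\delta\in E_\xi$ of $C$ which is closed under the function $(\gamma,\tau)\mapsto\beta$. Choose alternately points of $C$ and the corresponding pairs $\alpha,\beta$. This gives a ladder $\eta$ and $\gamma_n\in C$ such that
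\[ \gamma_0<\eta(0)<\eta(1)<\gamma_1<\eta(2)<\eta(3)<\cdots \]
converges to $\delta$, and such that $d_n=e_{i,\eta(2n)}-e_{i,\eta(2n+1)}$ satisfies $[\varphi d_n]\subseteq M_{\gamma_{n+1}}\setminus M_{\gamma_n}$. As $g_{i\eta}$ is a generator,
\[ y=\varphi g_{i\eta}=\varphi b+\sum_nq_n\varphi d_n \]
lies in $G$. It is supported in $M_\delta$, and for every $n$
\[ y\rest M_{\gamma_n}=\varphi b+\sum_{m<n}q_m\varphi d_m\in\varphi b+G. \]

Now restrict the finitely many generators occurring in $y$. Each $e_t$ restricts to an element of $B$. If $g_{j\nu}$ occurs, then $j\in J_\delta$ by $(*)$, so $j\in J_{\gamma_n}$ and $[b_j]\subseteq M_{\gamma_n}$ for large $n$. Also $\sup\nu\le\delta$, since otherwise $[y]$ would contain almost all points of $\nu$ in column $j$. For large $n$ there are thus two possibilities.
\begin{itemize}
\item If $\sup\nu<\delta$, then $g_{j\nu}\rest M_{\gamma_n}=g_{j\nu}\in G$.
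\item If $\sup\nu=\delta$, then $g_{j\nu}\rest M_{\gamma_n}\in b_j+B$. Here $\delta\in E_\xi\cap E_{\xi_j}$, so $\xi_j=\xi$ and $b_j\in U_\xi\cup\{0\}$.
\end{itemize}
Hence $y\rest M_{\gamma_n}$ lies in $\langle G,AU_\xi\rangle_*$ for large $n$, and so does $\varphi b$.
\end{proof}

\begin{proposition}\label{scalar}
For each $\varphi\in\End_RG$ there are $s\in S$ and $a\in A$ with $(s\varphi-a)V\subseteq G$.
\end{proposition}

\begin{proof}
We compute in $\hB/G$, which is torsion-free and divisible, hence an $S^{-1}A$-module. The $c_i$ are independent in it by Lemma \ref{tri}, because no generator uses $\rho$. By Lemma \ref{inv}, $\varphi c_i$ lies in the span of $\{c_j:j\in H\}$ whenever $i\in H\in\mathcal H$. So $\varphi c_i=a_ic_i$ with $a_i\in S^{-1}A$. Next, $a_ic_i-a_0c_0$ lies in the span of the $c_j-c_0$, so its coefficients sum to zero and $a_i=a_0$.

The same argument applies to the $c_i'$, and it gives the same scalar since $c_0'=c_0$. Subtracting, $\varphi v_i=a_0v_i$ in $\hB/G$ for all $i$. Write $a_0=a/s$.
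\end{proof}

\begin{lemma}\label{fin}
If $h:P\to G$ is a continuous homomorphism, then only finitely many generators occur in $h(P)$. If $A$ has a finite or countable $R$-basis $(u_k)$, then only finitely many members of the $S^{-1}R$-basis $(u_kg)$ of $S^{-1}G$ occur in $h(P)$.
\end{lemma}

\begin{proof}
By continuity, all supports in $h(P)$ lie in one countable set, the union of the supports of the images of the unit vectors. We use induction on the least $i$ with $h(P)\subseteq\hB_{<i}$. The case $i=0$ is trivial. If $i$ were a limit, it would have cofinality $\omega$, and $h(P)\subseteq\bigcup_{j<i}\hB_{<j}$ by $(*)$. This contradicts Lemma \ref{baire}. So $i=j+1$, and by $(*)$ no generator of a column after $j$ occurs.

Let $w(r)=\max_n|[h(r)]\cap(\{j\}\times L_n)|$. This number is finite, and at most $w(r)$ generators $g_{j\nu}$ occur in $h(r)$. By Lemma \ref{baire}, $w$ is bounded. Choose $r$ such that as many $g_{j\nu}$ as possible occur in $h(r)$. No further $g_{j\nu}$ occurs in any $h(r')$. Otherwise, as $A$ is reduced, more of them would occur in $h(r+q_nr')$ for large $n$. It follows that only countably many generators of column $j$ occur in $h(P)$. Exhaust them by an increasing sequence of finite sets $F_m$.

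Let $P_m$ be the submodule of those $r$ for which the generators of column $j$ occurring in $h(r)$ lie in $F_m$. Take $q$ and $\theta_g$ for $F_m$ from Lemma \ref{tri}. For $r\in P_m$, the value $\theta_g(h(r))$ is $q$ times the coefficient of $g$ in $h(r)$, and it lies in $\hA\cap S^{-1}A=A$. So for $l<m$ and $r\in P_m\setminus P_l$, one of the continuous maps $\theta_gh$ kills $P_l$ but not $r$. Hence all $P_l$ are closed, and $P=P_m$ for some $m$ by Lemma \ref{baire}. Then
\[ r\longmapsto qh(r)-\sum_{g\in F_m}\theta_g(h(r))\,g \]
is a continuous homomorphism into $G\cap\hB_{<j}$, and induction gives the first assertion.

For the second, apply Lemma \ref{tri} to the finite set of occurring generators. It shows that the submodules $\{r:\text{no $u_kg$ with $k\ge m$ occurs in }h(r)\}$ are closed. Now use Lemma \ref{baire}.
\end{proof}

\noindent{\bf (B)} For the separable case we need a separable module in which to place $G$. Suppose that $A$ has a finite or countable basis $(u_k)$, and that $B$ is presented as a pure $A$-submodule of some $A^X$ containing $A^{(X)}$. Let $\Phi$ be the set of the maps
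\[ b\longmapsto\text{the $u_k$-coordinate of the value of $u_lb$ at }x\qquad(\text{all }k,l\text{ and }x\in X), \]
extended to maps $\hB\to\hR$. Put
\[ D=\{y\in\hB:f(y)\in R\text{ for all }f\in\Phi\}. \]
The $R$-span of $\Phi$ is stable under composition with elements of $A$. So $D$ is a pure $A$-submodule of $\hB$ containing $B$.

Moreover $\Phi$ embeds $D$ purely in $R^\Phi$. Indeed, suppose $y\in D$ and $f(y)\in sR$ for all $f\in\Phi$. Write $y=b+sy'$ with $b\in B$. Then all $f(b)$ lie in $sR$, so $b\in sA^X\cap B=sB$ and $y\in sD$. As $D$ is reduced, this also proves injectivity. Consequently, \emph{if $V$ and all $x_{i\eta}$ lie in $D$, then $G\subseteq D$ and $G$ is separable}.

Let $D_0$ be the intersection of $D$ with the closure of $A^{(X)}$ in $\hB$.

\begin{lemma}\label{sep}
If $\psi\in\End_R\hB$ and $\psi D_0\subseteq G$, then $\psi D_0$ has finite rank over $R$.
\end{lemma}

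\begin{proof}
We claim that for some finite $\Phi_0\subseteq\Phi$, with common kernel $K$ in $D_0$, only finitely many $u_kg$ occur in $\psi K$. Suppose not. For each $y\in D_0$ enumerate the countably many $f\in\Phi$ with $f(y)\ne0$. Choose $y_n\in D_0$ killed by the first $n$ maps listed for each of $y_0,\dots,y_{n-1}$, and such that a new $u_kg$ occurs in $\psi y_n$. Every $f\in\Phi$ kills almost all $y_n$, so $\sum r_nq_ny_n\in D_0$ for all $r\in P$. The map $r\mapsto\psi(\sum r_nq_ny_n)$ contradicts Lemma \ref{fin}.

Thus, apart from finitely many coordinates, $\psi\rest D_0$ factors through $D_0/K\subseteq R^{\Phi_0}$. A quotient of a submodule of $R^{\Phi_0}$ embeds in a finitely generated module, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(SIZE)}.
\begin{enumerate}
\item[(a)] Let $A$ be $\aleph_0$-cotorsion-free. If $\lambda^{\aleph_0}=\lambda$, or if $A$ is cotorsion-free, then {\rm(REAL)} holds for some $\aleph_0$-cotorsion-free $G$ of size $\lambda$.
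\item[(b)] Let $A$ be countably free. If $\lambda^{\aleph_0}=\lambda$, or if $R$ is slender and no cardinal $\le\mu$ is weakly inaccessible, then {\rm(REAL)} holds for some separable $G$ of size $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we choose $V$ so that every $\psi\in\End_RG$ with $\psi V\subseteq G$ has finite rank. This implies (REAL), as follows. If $\psi\in\Fin G$, the supports of the elements of $\psi G$ cover at most $\mu$ points, so $(\psi e_t)(t)=0$ for some $t$. Hence $A\cap\Fin G=0$. Given $\varphi\in\End_RG$, take $\psi=s\varphi-a$ from Proposition \ref{scalar}. For such a $t$ we get $a=s(\varphi e_t)(t)\in s\hA\cap A=sA$. So $a/s\in A$ and $\varphi-a/s\in\Fin G$.

\smallskip
(a) Let $\sigma:K\to G$ with $K$ complete. For any sequence $(z_n)$ in $K$, Lemma \ref{fin} applies to $r\mapsto\sigma(\sum r_nq_nz_n)$. So the set $F$ of generators occurring in $\sigma K$ is finite. By Lemma \ref{tri},
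\[ q\sigma(z)=\sum_{g\in F}\theta_g(\sigma z)\,g,\qquad\text{where }\theta_g\sigma\in\Hom_R(K,A). \]
Therefore $G$ is $\aleph_0$-cotorsion-free whatever $V$ is, and $G$ is cotorsion-free if $A$ is.

If $\lambda^{\aleph_0}=\lambda$, take $V=\hB$. A map $\psi$ with $\psi\hB\subseteq G$ has finite rank, as just shown.

If $A$ is cotorsion-free, take $V=\bigcup_t\hA e_t$. If $\psi V\subseteq G$, then $\psi$ kills each complete module $\hA e_t$, so $\psi=0$.

\smallskip
(b) If $\lambda^{\aleph_0}=\lambda$, take $X=I\times\kappa$, $B=A^{(X)}$ and $V=D=D_0$. All $x_{i\eta}$ lie in $D$, and Lemma \ref{sep} finishes the proof.

\smallskip
There remains the second case of (b). Here, and only here, we use three classical results.
\begin{itemize}
\item If no cardinal $\le\mu$ is weakly inaccessible, the product space $\omega^\mu$ has a closed discrete subset $X$ of size $\mu$ (Mycielski \cite{My}).
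\item A set of size $\mu$ has an independent family of $2^\mu$ subsets (Hausdorff; see \cite{Je}).
\item If $T_0\subseteq T_1$ are subrings of $\Z^X$ generated by idempotents, then $T_0$ has a free complement in the group $T_1$ (N\"obeling \cite{No}; see \cite[\S97]{Fu}).
\end{itemize}

Take this $X$, and let $\Sigma$ be the $\sigma$-algebra on $X$ generated by the sets $\{x:x(\zeta)=n\}$. It has size $\mu$ and contains all singletons. A countably complete ultrafilter of $\Sigma$ selects a value in each coordinate, hence a point of $\omega^\mu$. Some basic neighbourhood of that point meets $X$ in at most one element, so the ultrafilter contains a singleton.

Split $X$ into sets $X_n$ $(n<\omega)$ of size $\mu$, and let $\mathcal Y_n$ be an independent family of $\lambda$ subsets of $X_n$. For finite $u\subseteq\bigcup_n\mathcal Y_n$, the algebra $\Sigma_u$ generated by $\Sigma\cup u$ is a $\sigma$-algebra of size $\mu$. Let $B_u$ consist of the functions $X\to A$ with finite range and fibres in $\Sigma_u$.

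Let $T_0$ be the ring generated by the characteristic functions $1_Y$ with $Y\in\bigcup_n\mathcal Y_n$. It has a basis consisting of $1$ and the products over nonempty finite subsets of a single $\mathcal Y_n$. By N\"obeling's theorem this extends to a basis of the ring $T_1$ obtained by adjoining the $1_Y$ with $Y\in\Sigma$. So $\bigcup_uB_u=A\otimes_\Z T_1$ is a free $A$-module of rank $\lambda$, and it is pure in $A^X$. Identify it with $B$ in such a way that
\[ \{e_t:t\in I\times L_n\}=\{1_Y:Y\in\mathcal Y_n\}\qquad(n<\omega). \]
There are $\lambda$ labels left for the other basis elements, because $0$ lies on no level. The $n$th term of $x_{i\eta}$ now vanishes outside $X_n$, so $x_{i\eta}\in D$. Put $V=\bigcup_u(D\cap\widehat{B_u})$. Then $|V|\le\lambda$ and $D_0\subseteq V\subseteq D$.

Suppose $\psi V\subseteq G$. We first observe:
\begin{quote}
$(\dagger)$ If $y_n\in B_u$ and at each point of $X$ almost all $y_n$ vanish, then $\psi y_n=0$ for almost all $n$.
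\end{quote}
Indeed, $h(r)=\psi(\sum r_nq_ny_n)$ maps $P$ into $G$. By Lemmas \ref{fin} and \ref{tri}, some multiple $qh$ with $q\in S$ has finitely many nonzero coordinates, each a homomorphism $P\to R$. Slenderness gives $(\dagger)$.

In particular $Z=\{x\in X:\psi(A1_{\{x\}})\ne0\}$ is finite. Fix $u$, and call $Y\in\Sigma_u$ \emph{null} if $\psi$ kills all members of $B_u$ that vanish outside $Y$. Null sets form an ideal. It is a $\sigma$-ideal: if null sets $Y_n$ increase to $Y$ and $y\in B_u$ vanishes outside $Y$, then $\psi y=\psi(y1_{Y\setminus Y_n})=0$ for large $n$ by $(\dagger)$. Also by $(\dagger)$, there is no infinite disjoint family of non-null sets.

If $X\setminus Z$ were not null, it would therefore contain a non-null $Y$ which does not split into two non-null sets. The sets $Y'\in\Sigma$ with $Y\setminus Y'$ null would form a countably complete ultrafilter. This contains a singleton $\{x\}$, which forces $x\in Y\cap Z$, a contradiction.

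So $X\setminus Z$ is null for every $u$. Hence $\psi y=\psi(y1_Z)$ on $B$, and by continuity on $\hB$. For $y\in G\subseteq D$ we have $y1_Z\in D_0$. Thus $\psi G\subseteq\psi D_0$, which has finite rank by Lemma \ref{sep}.
\end{proof}

\end{document}
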